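\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\PicL}{\mathrm{Pic}^{\mathrm{loc}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ul}{\underline}

\title{Differential twists by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

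\subsection{Aim and outline}

This paper gives a short proof of the existence and uniqueness theorem for
differential twists, the main result of Bunke and Nikolaus \cite{BN}. Let $R$ be
a commutative ring spectrum, and let $A$ be a commutative differential graded
algebra (CDGA) which models $R\wedge H\R$ and whose differential
$A^{-1}\to A^0$ is zero. The theorem says that an $R$-twist on a manifold has at
most one differential refinement up to equivalence. If the manifold is
connected, the twist has a refinement precisely when its realification at one
point is represented by an invertible $K$-flat DG $A$-module. We prove these
statements, with no further hypotheses, as Theorems \ref{unique} and
\ref{exist}. They are Theorems 7.1 and 8.1 of
\cite{BN}.\footnote{All numbering in \cite{BN}, and all comparisons with its
proofs, refer to the arXiv version of June 2014.}

\bigskip

Our observation is that existence follows from the lemma behind uniqueness. That
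lemma lifts every equivalence between two de Rham models to an isomorphism of
sheaves of complexes. Consequently models of a twist over two open sets can
always be glued, since a cover by two sets imposes no cocycle condition. Models
exist locally, and repeated gluing produces a global one.

In \cite{BN} existence is by far the longer half. It is obtained by computing
the group of all realified twists and matching it with a supply of twisted de
Rham complexes. That route uses
\begin{enumerate}
\item the classification of locally constant sheaves by the fundamental
$\infty$-groupoid (Appendix B);
\item an exponential equivalence for the units of a rational ring spectrum,
based on the Milnor--Moore theorem (Lemma 8.5);
\item a spectral sequence comparison of the Atiyah--Hirzebruch filtration with
the filtration by form degree (Lemmas 8.3 and 12.1);
\item the identification of two natural transformations by representability and
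a calculation on spheres (Lemma 6.10 and Proposition 8.8).
\end{enumerate}
The proof below needs none of these steps, and no twisted de Rham complexes.
Their place is taken by Lemma \ref{glue} and a proper function on the manifold.

\bigskip

The lifting lemma is due to Bunke and Nikolaus \cite[Proposition 7.5 and Remark
7.6]{BN}. Section \ref{sec:unique} is a condensed, complete version of their
argument for it and for uniqueness. Gluing over two open sets is the classical
clutching construction, and the treatment of non-compact manifolds is Bredon's
trick \cite[Lemma V.9.5]{Br}, \cite{An}. What we add is the deduction of
existence from these ingredients. Subsequent work such as \cite{GS} builds on
the framework of \cite{BN}, and we know of no other proof of the general
existence theorem. The higher Riemann--Hilbert correspondence \cite{BS},
\cite{CHL} solves a related problem. It provides de Rham models for local
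systems of real complexes, whereas here the model must be strictly invertible
over the algebra of $A$-valued forms.

\bigskip

The first part of the paper recalls the definitions. The second part contains
the proof: uniqueness in Section \ref{sec:unique} and existence in Section
\ref{sec:exist}. The argument of \cite{BN} also yields explicit models, and the
third part shows that these are not lost. Section \ref{sec:normal} recovers them
by a partition of unity, and Section \ref{sec:simple} deduces the classification
for differentially simple spectra. An appendix justifies the standard facts
about sheaves which enter into the definition of a differential twist.

\subsection{Complex $K$-theory on the three-sphere}

For complex $K$-theory one takes $A=\R[b,b^{-1}]$ with $b$ in degree $-2$. Cover
$S^3$ by the complements $U$ and $V$ of the two poles. Consider the twist
obtained by gluing two trivial twists along multiplication by a line bundle on
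$U\cap V$. The Chern character of this bundle is represented by a form
$1+b\eta$, where $\eta$ is a closed two-form. This form is itself invertible,
not just its cohomology class, because $\eta$ is nilpotent. We can therefore use
it to glue the sheaves of $A$-valued forms on $U$ and $V$. The result is a de
Rham model of the twist. The general existence proof repeats this one step.

To recognize the model, write $\eta=B_U-B_V$ with two-forms defined on $U$ and
on $V$. Then $dB_U$ and $dB_V$ patch to a three-form $h$. Multiplication by
$e^{-bB_U}$ and $e^{-bB_V}$ identifies the model with the periodic de Rham
complex with differential $d+bh$, familiar from the twisted Chern character
\cite{BCMMS}, \cite{AS}. Section \ref{sec:normal} carries out this well-known
calculation for general $A$.

\part{The setting}

\section{Differential twists}\label{sec:def}

The definitions in this section are those of \cite[Sections 3, 4 and 6]{BN}.
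Manifolds are smooth, Hausdorff, second countable and finite-dimensional.
Complexes are cohomologically graded and may be unbounded. We write $H$ for the
Eilenberg--Mac\,Lane functor, so that $\pi_kHX=H^{-k}(X)$.

A sheaf on a manifold $M$ means a sheaf on the site of all manifolds $N\to M$
over $M$, with open coverings. It has a stalk at every point of every such $N$.
In particular its value $F(m)$ on a one-point manifold $\{m\}\subseteq M$ is a
stalk. Tensor and smash products of sheaves are sheafified, and they commute
with taking stalks. The constant sheaf with value $X$ is denoted by $\ul X$. If
$F$ is locally constant and $M$ is connected, then $F$ is everywhere locally
equivalent to $\ul{F(m)}$, since the equivalence class of $F(x)$ is a locally
constant function of $x$.

\bigskip

Throughout we fix a triple $\hat R=(R,A,c)$. Here $R$ is a commutative ring
spectrum, $A$ is a CDGA over $\R$, and $c\colon R\wedge H\R\to HA$ is an
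equivalence of commutative $H\R$-algebras. The algebra $A$ is \emph{split} if
$d\colon A^{-1}\to A^0$ is zero.

Let $\Omega$ be the de Rham complex. For a DG $A$-module $X$ put
$\Omega X:=\Omega\otimes_\R\ul X$. Let $\Mod_{\Omega A}(M)$ be the ordinary
category of sheaves of DG $\Omega A$-modules on $M$, with tensor product
$\otimes:=\otimes_{\Omega A}$. Quasi-isomorphisms are tested on stalks. Let
$\Mod_{\ul{HA}}(M)$ be the $\infty$-category of sheaves of $HA$-module spectra
on $M$.

\begin{definition}
A module $\cM\in\Mod_{\Omega A}(M)$ is
\begin{enumerate}
\item \emph{invertible} if $\cM\otimes\cM^{-1}\cong\Omega A$ for some module
$\cM^{-1}$;
\item \emph{$K$-flat} if $\cM\otimes-$ preserves quasi-isomorphisms;
\item \emph{weakly locally constant} if $H\cM\colon N\mapsto H(\cM(N))$ is a
locally constant sheaf.
\end{enumerate}
We write $\cP(M)$ for the groupoid of modules with all three properties. In
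\cite{BN} it is called $\mathrm{Pic}^{\mathrm{wloc,fl}}_{\Omega A}(M)$.
Invertible and $K$-flat DG $A$-modules are defined in the same way, using
$\otimes_A$.
\end{definition}

We use four standard facts. They are already needed to define the stack of
differential twists, and they hold for every $A$. Proofs are recalled in
Appendix \ref{app}.
\begin{itemize}
\item[(S1)] For every module $\cM$ the presheaf $H\cM$ is a sheaf, and $H$ takes
quasi-isomorphisms to equivalences.
\item[(S2)] For every DG $A$-module $X$ the inclusion of constants induces an
equivalence $\ul{HX}\simeq H\Omega X$. In particular $H\Omega A\simeq\ul{HA}$,
and $H$ is a lax symmetric monoidal functor
$\Mod_{\Omega A}(M)\to\Mod_{\ul{HA}}(M)$ which preserves the unit.
\item[(S3)] If $\cM$ is $K$-flat, then
$H\cM\wedge_{\ul{HA}}H\cK\to H(\cM\otimes\cK)$ is an equivalence for every
module $\cK$.
\item[(S4)] Each of the three properties defining $\cP$ passes to open subsets
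and can be checked on an open cover.
\end{itemize}

\begin{definition}
An \emph{$R$-twist} on $M$ is an invertible, locally constant sheaf of
$R$-modules. These form an $\infty$-groupoid $\PicL_{\ul R}(M)$. The
$\infty$-groupoid of \emph{differential twists} is the pullback
\[
\Tw_{\hat R}(M):=\PicL_{\ul R}(M)\times_{\PicL_{\ul{HA}}(M)}\cP(M)
\]
along $E\mapsto E\wedge H\R$ and $\cM\mapsto H\cM$. Its objects are triples
$(E,\cM,\phi)$, where $\phi\colon E\wedge H\R\to H\cM$ is an equivalence in
$\Mod_{\ul{HA}}(M)$. Such a triple is a \emph{differential refinement} of $E$.
\end{definition}

\part{De Rham models}

\section{Uniqueness of refinements}\label{sec:unique}

\begin{theorem}\label{unique}
If $A$ is split, then for every manifold $M$ the forgetful homomorphism
\[
\pi_0\Tw_{\hat R}(M)\longrightarrow\pi_0\PicL_{\ul R}(M)
\]
is injective.
\end{theorem}

Both this theorem and the existence theorem rest on the following lifting lemma.

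\begin{lemma}\label{lift}
Let $A$ be split, and let $\cM$ and $\cN$ be invertible $K$-flat modules on a
manifold $M$. Then every equivalence $H\cM\to H\cN$ is homotopic to $Hf$ for an
isomorphism $f\colon\cM\to\cN$.
\end{lemma}

\begin{proof}
Let $\cK$ be any module. Maps $\Omega A\to\cK$ correspond to cycles in
$Z^0(\cK(M))$. By (S1) and (S2), homotopy classes of maps $H\Omega A\to H\cK$
correspond to elements of $\pi_0(H\cK(M))=H^0(\cK(M))$. By (S3), the functor $H$
carries tensoring with $\cM$ to tensoring with $H\cM$, and $H\cM$ is invertible.
Tensoring with an invertible object is an equivalence of categories, so we
obtain a commutative square
\[
\begin{CD}
Z^0(\cK(M)) @>{\cong}>> \Hom(\cM,\cM\otimes\cK)\\
@VVV @VV{H}V\\
H^0(\cK(M)) @>{\cong}>> \pi_0\Map(H\cM,H(\cM\otimes\cK))
\end{CD}
\]
whose left vertical map is the projection.

For $\cK=\cM^{-1}\otimes\cN$ the square shows that the given equivalence is
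homotopic to $Hf$ for some map $f\colon\cM\to\cN$. By symmetry its inverse is
homotopic to $Hg$ for some $g\colon\cN\to\cM$. For $\cK=\Omega A$ the square
shows that $gf$ is multiplication by $1+d\beta$ for some
$\beta\in\Omega A^{-1}(M)$. The component of $d\beta$ of form degree zero comes
from the differential $A^{-1}\to A^0$, so it vanishes. Hence $d\beta$ is
nilpotent and $gf$ is an isomorphism. The same holds for $fg$, and therefore for
$f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $(E,\cM,\phi)$ and $(E',\cM',\phi')$ be differential twists, and let
$e\colon E\to E'$ be an equivalence. Lemma \ref{lift} gives an isomorphism
$f\colon\cM\to\cM'$ and a homotopy
$Hf\simeq\phi'\circ(e\wedge H\R)\circ\phi^{-1}$. Together with $e$, these form
an equivalence in the pullback $\Tw_{\hat R}(M)$.
\end{proof}

\section{Existence of refinements}\label{sec:exist}

\begin{theorem}\label{exist}
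Let $A$ be split, let $M$ be a connected manifold, and let $m\in M$. An
$R$-twist $E$ on $M$ has a differential refinement if and only if
$E(m)\wedge H\R\simeq HX$ as $HA$-modules for some invertible $K$-flat DG
$A$-module $X$.
\end{theorem}

We prepare the proof with two lemmas. The first passes between a point and a
manifold.

\begin{lemma}\label{local}
If $X$ is an invertible $K$-flat DG $A$-module, then $\Omega X\in\cP(M)$.
Conversely, if $\cM\in\cP(M)$, then the DG $A$-module $\cM(m)$ is invertible and
$K$-flat.
\end{lemma}

\begin{proof}
The functors $X\mapsto\Omega X$ and $\cM\mapsto\cM(m)$ are symmetric monoidal,
so both preserve invertibility. On stalks the functor $\Omega X\otimes-$ is
$X\otimes_A-$, so $\Omega X$ is $K$-flat. It is weakly locally constant by (S2).

If $Y\to Y'$ is a quasi-isomorphism of DG $A$-modules, then so is
$\Omega Y\to\Omega Y'$, because $\R$ is a field. Hence so is
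$\cM\otimes\Omega Y\to\cM\otimes\Omega Y'$. Its value at $m$ is
$\cM(m)\otimes_AY\to\cM(m)\otimes_AY'$, which shows that $\cM(m)$ is $K$-flat.
\end{proof}

Fix $L\in\Mod_{\ul{HA}}(M)$. Call an open set $U\subseteq M$ \emph{good} if
$L_{|U}\simeq H\cM$ for some $\cM\in\cP(U)$. By (S4), open subsets of good sets
and arbitrary disjoint unions of good sets are good.

\begin{lemma}\label{glue}
If $A$ is split, then the union of two good sets is good.
\end{lemma}

\begin{proof}
Choose equivalences $\phi\colon L_{|U}\to H\cM$ and $\psi\colon L_{|V}\to H\cN$
with $\cM\in\cP(U)$ and $\cN\in\cP(V)$. Lemma \ref{lift}, applied to
$\psi\circ\phi^{-1}$ on the manifold $U\cap V$, gives an isomorphism
$f\colon\cM_{|U\cap V}\to\cN_{|U\cap V}$ and a homotopy
$Hf\circ\phi\simeq\psi$ over $U\cap V$. Glue the ordinary sheaves $\cM$ and
$\cN$ along $f$. The resulting module $\cK$ belongs to $\cP(U\cup V)$ by (S4).

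Now $\phi$ and $\psi$ are maps from $L$ to $H\cK$, defined over $U$ and over
$V$, which are homotopic over $U\cap V$. The spaces
$S(W):=\Map(L_{|W},H\cK_{|W})$ form a sheaf in $W$, so
\[
S(U\cup V)\simeq S(U)\times_{S(U\cap V)}S(V).
\]
Thus $\phi$, $\psi$ and the homotopy define a map $L_{|U\cup V}\to H\cK$. It is
an equivalence because it is one over $U$ and over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $(E,\cM,\phi)$ is a refinement, then $\phi$ gives
$E(m)\wedge H\R\simeq H(\cM(m))$. By Lemma \ref{local} we can take $X=\cM(m)$.

Conversely, let $X$ be given and put $L:=E\wedge H\R$. We must show that $M$ is
good. Since $L$ is locally constant and $M$ is connected, $L$ is locally
equivalent to $\ul{HX}\simeq H\Omega X$. By Lemma \ref{local} the good sets
therefore cover $M$. By Lemma \ref{glue} finite unions of good sets are good, so
every relatively compact open set is good.

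Choose a proper continuous function $\rho\colon M\to[0,\infty)$. The open sets
\[
V_k:=\{x\in M: |\rho(x)-k|<1\},\qquad k=0,1,2,\dots,
\]
are relatively compact, hence good. The unions $\bigcup_kV_{2k}$ and
$\bigcup_kV_{2k+1}$ are disjoint unions, hence good as well. They cover $M$, and
one more application of Lemma \ref{glue} finishes the proof.
\end{proof}

\begin{remark}
No compatibility on triple intersections has been suppressed. After each gluing
there is a single sheaf on $U\cup V$. To attach a further set $W$ we apply Lemma
\ref{lift} afresh on $(U\cup V)\cap W$. This is possible because the lemma holds
on every manifold, whatever its topology.
\end{remark}

\begin{remark}
Splitness was used only to see that $1+d\beta$ is a unit. For this it is enough
that every element of $d(A^{-1})$ be nilpotent. Indeed, the component of
$d\beta$ of form degree zero is locally a finite sum $\sum f_i\,da_i$ with
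$a_i\in A^{-1}$, so $d\beta$ is then locally nilpotent. Theorems \ref{unique}
and \ref{exist} therefore hold under this weaker assumption.
\end{remark}

\part{Explicit models}

\section{Twisted de Rham complexes}\label{sec:normal}

In this section $A$ is split, $M$ is connected with base point $m$, and $X$ is
an invertible $K$-flat DG $A$-module. Let $F^p\Omega A$ consist of the forms of
form degree at least $p$, and let $F^2H^1(\Omega A(M))$ be the image of
$Z^1(F^2\Omega A(M))$ in $H^1(\Omega A(M))$.

Since $X$ is invertible, its automorphism group is $G:=Z^0(A)^\times$. Sheaves
$\cA$ of DG $A$-modules which are locally isomorphic to $\ul X$ are thus
classified by $H^1(M;G)$. For such a sheaf and for
$\omega\in Z^1(F^2\Omega A(M))$ we put, as in \cite[Section 6]{BN},
\[
\cM(\cA,\omega):=(\Omega\otimes_\R\cA,\ d+\omega).
\]

\begin{theorem}\label{normal}
The assignment $(\cA,\omega)\mapsto\cM(\cA,\omega)$ induces a bijection from
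\[
H^1(M;G)\times F^2H^1(\Omega A(M))
\]
to the set of isomorphism classes of modules $\cM\in\cP(M)$ with
$\cM(m)\cong X$.
\end{theorem}

We first record what splitness says about forms of total degree zero.

\begin{lemma}\label{forms}
Let $U$ be a manifold.
\begin{enumerate}
\item The exact elements of $F^2\Omega A^1(U)$ are precisely the forms $d\beta$
with $\beta\in F^1\Omega A^0(U)$.
\item A unit $u\in\Omega A^0(U)$ with $du\in F^2\Omega A(U)$ factors uniquely as
$u=ae^\beta$, where $a\colon U\to G$ is locally constant and
$\beta\in F^1\Omega A^0(U)$. Moreover $du=u\,d\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitness gives $d(F^1\Omega A^0)\subseteq F^2\Omega A$. Let $\gamma_0$ be the
component of form degree zero of $\gamma\in\Omega A^0(U)$. Then $d\gamma_0$ has
form degree at most one, so $d\gamma\in F^2\Omega A(U)$ if and only if
$d\gamma_0=0$. For the first assertion take $\beta=\gamma-\gamma_0$, where
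$\gamma$ is any primitive. For the second we can and must take $a=u_0$ and
$\beta=\log(u_0^{-1}u)$. The series for $\log$ and $\exp$ are finite here.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
For $\beta\in F^1\Omega A^0$, multiplication by $e^\beta$ is an isomorphism
\begin{equation}\label{gauge}
\cM(\cA,\omega+d\beta)\longrightarrow\cM(\cA,\omega).
\end{equation}
By Lemma \ref{forms}, the isomorphism class of $\cM(\cA,\omega)$ thus depends
only on the classes of $\cA$ and $\omega$. The form $\omega$ restricts to zero
on points, so it is locally exact by the Poincar\'e lemma. Hence
$\cM(\cA,\omega)$ is locally isomorphic to $\Omega X$, and it lies in $\cP(M)$
by Lemma \ref{local} and (S4). The map is therefore well defined.

\medskip

To prove surjectivity, let $\cM\in\cP(M)$ with $\cM(m)\cong X$. Then $H\cM$ is
locally equivalent to $H\Omega X$. Lemma \ref{lift} provides an open cover
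$(U_i)$ and isomorphisms $t_i\colon\cM_{|U_i}\to\Omega X_{|U_i}$. The transition
maps are multiplications by closed units, which we factor by Lemma \ref{forms}
as
\[
t_it_j^{-1}=a_{ij}e^{\beta_{ij}},\qquad d\beta_{ij}=0.
\]
Since the factorization is unique, $(a_{ij})$ is a multiplicative and
$(\beta_{ij})$ an additive \v{C}ech cocycle. Let $\cA$ be glued from copies of
$\ul X$ along the $a_{ij}$. Using a partition of unity write
$\beta_{ij}=\beta_i-\beta_j$ with $\beta_i\in F^1\Omega A^0(U_i)$. The forms
$d\beta_i$ patch to a form $\omega\in Z^1(F^2\Omega A(M))$. By \eqref{gauge} the
maps $e^{-\beta_i}t_i$ are isomorphisms
$\cM_{|U_i}\to\cM(\ul X,\omega)_{|U_i}$. Their transition maps are the $a_{ij}$,
so $\cM\cong\cM(\cA,\omega)$.

\medskip

To prove injectivity, let $f\colon\cM(\cA,\omega)\to\cM(\cA',\omega')$ be an
isomorphism. The graded module underlying $\Omega X$ is invertible. In local
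trivializations of $\cA$ and $\cA'$, the map $f$ is therefore multiplication by
a unit $u\in\Omega A^0$, and compatibility with the differentials reads
$du=u(\omega-\omega')$. Lemma \ref{forms} gives $u=ae^\beta$ with
$d\beta=\omega-\omega'$. A change of trivializations multiplies $u$ by a locally
constant $G$-valued function, so it does not change $\beta$. Hence $\beta$ is
globally defined, and the factors $a$ define an isomorphism $\cA\to\cA'$.
\end{proof}

\section{Differentially simple spectra}\label{sec:simple}

Bunke and Nikolaus call $R$ \emph{differentially simple}
\cite[Definition 9.1]{BN} if it satisfies three conditions:
\begin{enumerate}
\item One can take $A=\pi_{-*}(R)\otimes\R$ with zero differential, with $c$
inducing the identity on homotopy groups.
\item $A^0=\R$.
\item For every invertible $R$-module $W$, the $HA$-module $W\wedge H\R$ is
equivalent to a shift of $HA$.
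\end{enumerate}
For this choice of $\hat R$ we recover \cite[Theorem 9.5]{BN}.

\begin{corollary}
Let $R$ be differentially simple. Every $R$-twist $E$ on a manifold has a
differential refinement $(E,\cM,\phi)$, unique up to equivalence. On each
connected component
\[
\cM\cong\cM(\cL\otimes_\R\ul{A[n]},\omega)
\]
for an integer $n$, a local system $\cL$ of real lines, and a cycle $\omega$ of
total degree one in $F^2\Omega A$. The twist $E$ determines the isomorphism
class of $\cL$ and the cohomology class of $\omega$.
\end{corollary}

\begin{proof}
We may assume that the manifold is connected. The algebra $A$ is split, and
$E(m)\wedge H\R\simeq HX$ for a shift $X=A[n]$, which is invertible and
$K$-flat. Theorems \ref{exist} and \ref{unique} give the refinement and its
uniqueness. In particular $E$ determines $\cM$ up to isomorphism. Lemma
\ref{lift}, applied to $\cM$ and $\Omega X$ near $m$, shows that
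$\cM(m)\cong X$. Any two admissible shifts are thus isomorphic, and the
remaining assertions are Theorem \ref{normal} with $G=\R^\times$.
\end{proof}

\appendix
\part{Appendix}

\section{Standard facts about sheaves of complexes}\label{app}

We recall why (S1)--(S4) hold. The functor $H$ identifies the derived
$\infty$-category of $\R$ with that of $H\R$-modules, compatibly with tensor
products \cite[Theorem 7.1.2.13]{HA}. It commutes with stalks. On
finite-dimensional manifolds, a map of sheaves of spectra is an equivalence if
it is one on all stalks \cite[Sections 7.2.1 and 7.2.3]{HTT}.

\medskip\noindent
(S1) On each manifold $N\to M$ the terms of $\cM$ are modules over the smooth
functions, hence acyclic for $\Gamma(N,-)$. This functor has finite
cohomological dimension, so every complex of acyclic sheaves, bounded or not,
computes its derived functor \cite[I.5.3]{Ha}. Thus
$\cM(N)\simeq R\Gamma(N,\cM)$. Derived sections satisfy descent and preserve
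quasi-isomorphisms. In particular, for $\Omega A$-modules it does not matter
whether quasi-isomorphisms are tested on stalks or on sections.

\medskip\noindent
(S2) On stalks this is the Poincar\'e lemma $\R\simeq\Omega$, tensored over $\R$
with $X$.

\medskip\noindent
(S3) Let $B$ be the direct sum total complex of the bar construction
$B_\bullet(\Omega A,\Omega A,\cK)$ formed over $\R$. The augmentation $B\to\cK$
is a quasi-isomorphism of $\Omega A$-modules, and $\cM\otimes B$ is the total
complex of $B_\bullet(\cM,\Omega A,\cK)$. On stalks, $H$ turns $\otimes_\R$ into
$\wedge_{H\R}$ and these total complexes into geometric realizations. So the map
in (S3) is obtained by applying $H$ to $\cM\otimes B\to\cM\otimes\cK$. This is a
quasi-isomorphism when $\cM$ is $K$-flat.

\medskip\noindent
(S4) A module $\cM$ is invertible exactly when the evaluation map
$\mathcal{H}om(\cM,\Omega A)\otimes\cM\to\Omega A$ is an isomorphism, which is a
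local condition. Weak local constancy is local by definition. $K$-flatness can
be checked on an open cover because quasi-isomorphisms can. It passes to an open
subset $U$ because every quasi-isomorphism over $U$ is the restriction of one
over $M$, namely its extension by zero.

\end{document}
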